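\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\setlist[enumerate]{label=(\roman*),itemsep=1pt}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\bfC}{\mathbf{C}}
\newcommand{\Sub}{\mathsf{Sub}}
\newcommand{\Shift}{\mathsf{Shift}}
\newcommand{\Trans}{\mathsf{Trans}}
\newcommand{\true}{\mathsf{true}}
\newcommand{\false}{\mathsf{false}}
\newcommand{\supp}[1]{\rightsquigarrow_{#1}}
\newcommand{\deq}{\mathrel{\dot{\equiv}}}

\title{Compositionality of Rewriting Rules with Conditions\\ via Subobject Lattices}
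\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the concurrency and associativity theorems of Behr and Krivine for linear rules with nested application conditions. One argument covers both Double-Pushout (DPO) and Sesqui-Pushout (SqPO) rewriting, and it starts from the axioms of $\cM$-adhesive categories with $\cM$-effective unions. We regard all objects of a derivation as subobjects of its colimit. The composite rule is then the intersection of the first and last states with the union of the rule occurrences, a description that involves no bracketing. The composite condition says that every step satisfies its own condition, which involves no bracketing either.
\end{abstract}

\section{Introduction and relation to previous work}

Two rewriting rules can be composed along an overlap between the output of the first and the input of the second. The \emph{concurrency theorem} says that applying two rules in succession is the same as applying one of their composites. The \emph{associativity theorem} says that the two ways of bracketing three rules yield the same composites with the same multiplicities. These two results underlie rule algebras and their use in stochastic rewriting~\cite{BS,BK20}.

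Behr and Krivine~\cite{BK} established both theorems for rules with application conditions, in DPO and in SqPO semantics. Their proof starts from associativity theorems for plain rules~\cite{BS,B19}, proved separately for each semantics by large diagram chases. It then moves the conditions through these diagrams, using composition and interchange laws for the constructions $\Shift$ and $\Trans$. This paper replaces both layers by a calculation in a distributive lattice.

\subsection{Related work}

\subsubsection{Classical rewriting theory and subobject transformation systems}

The DPO concurrency theorem is classical; see~\cite{LS} for adhesive categories and~\cite{EGHLO} for rules with conditions. The constructions $\Shift$ and $\Trans$ go back to~\cite{HP,EGHLO}, and the correctness of $\Trans$ for SqPO rewriting~\cite{CHHK} is due to~\cite{BK}. We reprove the one property of each that we need.

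Our main tool is also known. Lack and Soboci\'nski~\cite{LS} showed that subobjects in an adhesive category form distributive lattices. Studying a derivation inside the subobject lattice of its colimit is the method of \emph{subobject transformation systems}~\cite{CHS,HCE} and of adhesive processes~\cite{BCHKS}, where it serves to analyze independence of steps. Describing a final pullback complement as a largest subobject is a special case of its description by a right adjoint~\cite{DT}. Lemma~\ref{lem:support}(ii) below is a lattice form of the restriction and embedding theorems of~\cite{EEPT}.

\subsubsection{Rule algebras, tracelets and double categories}

For graphs, associativity was first obtained by composing \emph{rule diagrams} and reducing them to rules afterwards~\cite{BDGH}. Our tight derivations are Behr's \emph{tracelets}~\cite{B20,BKock}. In those papers tracelets are built by iterated composition, and their theory relies on the associativity theorem. Here they are defined directly, and associativity is a consequence.

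The closest earlier simplification is that of Behr, Harmer and Krivine~\cite{BHK}. They derive associativity from concurrency in any double category with suitable fibrational properties; Behr, Melli\`es and Zeilberger~\cite{BMZ} recast it as associativity of a convolution product. We too deduce associativity from concurrency. Their framework is more general than ours, since it admits non-linear rules. To recover the theorems of~\cite{BK} from it, however, one must verify the fibrational axioms for each semantics and also treat the conditions. The proof below has no such prerequisites. To our knowledge, what is new is the use of the support relation of Lemma~\ref{lem:support} to treat both semantics at once, and the resulting proof of associativity by the formula~\eqref{eq:main}.

\subsection{A motivating example: deleting a vertex}

Consider SqPO rewriting of a graph $X_0$ with vertices $u,v,w$ and an edge $f:v\to w$. A first rule adds an edge $e:u\to v$. A second rule deletes $v$, which removes $e$ and $f$ as a side effect. A third rule adds a loop $\ell$ at $u$. All four states are subgraphs of the graph $\{u,v,w,e,f,\ell\}$ of everything that ever exists, and the rules mention only its subgraph $W=\{u,v,e,\ell\}$. Under either bracketing, the composite rule has input $X_0\cap W=\{u,v\}$ and output $X_3\cap W=\{u,\ell\}$. We will see that this is what always happens.

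\subsection{Overview of main results and structure of the paper}

Section~\ref{sec:prelim} sets up the lattice, and Section~\ref{sec:cond} recalls conditions. Section~\ref{sec:main} proves concurrency (Theorem~\ref{thm:conc}) and associativity (Theorem~\ref{thm:assoc}) in both semantics. The literature has two conventions for discarding DPO composites with unsatisfiable conditions, and Section~\ref{sec:adm} passes from that of~\cite{BK20} to that of~\cite{BK}. Together these results give Theorems~5, 6, 9 and~10 of~\cite{BK}. Only definitions are taken from the literature.

\section{Category-theoretical preliminaries}\label{sec:prelim}

\subsection{$\cM$-adhesive categories and their subobjects}

\begin{definition}[cf.\ \cite{BK}, Section~2.1]
Let $\cM$ be a class of monomorphisms of a category $\bfC$ that contains the isomorphisms, is closed under composition, and contains $f$ whenever it contains $gf$ and $g$. Then $\bfC$ is \emph{$\cM$-adhesive} if the following hold.
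\begin{enumerate}
\item Pushouts and pullbacks along $\cM$-morphisms exist, and $\cM$ is stable under both.
\item (Van Kampen property.) Take a commutative cube with vertical arrows in $\cM$, whose bottom face is a pushout along an $\cM$-morphism and whose back faces are pullbacks. Its top face is a pushout if and only if its front faces are pullbacks.
\end{enumerate}
It has \emph{$\cM$-effective unions} if, for all $\cM$-morphisms $B\to U\leftarrow C$, the induced morphism from the pushout of their pullback to $U$ is in $\cM$.
\end{definition}

From now on $\bfC$ is such a category, \emph{all arrows are in $\cM$}, and ``subobject'' means $\cM$-subobject. We write $(\Sub(U),\subseteq)$ for the poset of subobjects of $U$. The following lemma is standard (cf.~\cite{LS,HCE}) and will be used without further mention.

\begin{lemma}\label{lem:lattice}
$\Sub(U)$ is a distributive lattice, and for $V\subseteq U$ the elements below $V$ form the sublattice $\Sub(V)$. A square of inclusions $A\subseteq B\subseteq E$, $A\subseteq C\subseteq E$ is a pullback if and only if $A=B\cap C$. It is a pushout if and only if $A=B\cap C$ and $E=B\cup C$.
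\end{lemma}
\begin{proof}
Meets are pullbacks. By effective unions, joins are pushouts over meets. Neither construction changes when we compose with a monomorphism $V\to U$.

For the claim about squares, it remains to show that a pushout is a pullback. Put the square with corners $A,A,C,C$ above the given pushout with corners $A,B,C,E$. The top face is a pushout and the back faces are pullbacks, so the front faces are pullbacks. One of them is the given square.

For distributivity, pull the pushout square of $B\cup C$ back along $Z\cap(B\cup C)\subseteq B\cup C$. The top face of this cube is a pushout, so $Z\cap(B\cup C)=(Z\cap B)\cup(Z\cap C)$.
\end{proof}

\subsection{Assumptions for DPO and SqPO rewriting}

\begin{assumption}[DPO]\label{as:DPO}
$\bfC$ is $\cM$-adhesive with $\cM$-effective unions, and the subobjects of each object form a set.
\end{assumption}

\begin{assumption}[SqPO]\label{as:SqPO}
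In addition, for all $K\subseteq I\subseteq X$ there is a largest $D\subseteq X$ with $D\cap I\subseteq K$.
\end{assumption}

Both follow from the corresponding hypotheses of~\cite{BK}. The size condition only makes $\Shift$ well defined; in constructing $\Shift$, that paper assumes that every object has finitely many subobjects. For SqPO rewriting it assumes that $K\to I\to X$ has a final pullback complement $K\to D\to X$ in $\cM$. This square is a pullback, and by its universal property every $Z\subseteq X$ with $Z\cap I\subseteq K$ factors through $D$. Hence the final pullback complement is the $D$ of Assumption~\ref{as:SqPO}. We will not need the epi-$\cM$-factorizations, the balancedness or the strict initial object assumed in~\cite{BK}.

\section{Conditions on morphisms}\label{sec:cond}

\subsection{Core definitions}

A \emph{condition} over an object $P$ is $\true$, a negation or a set-indexed conjunction of conditions over $P$, or an expression $\exists(a,c)$ with $a:P\to A$ and $c$ a condition over $A$. An arrow $m:P\to X$ \emph{satisfies} $\exists(a,c)$, written $m\vDash\exists(a,c)$, if $m=qa$ for some $q:A\to X$ with $q\vDash c$. The connectives have their usual meaning, and $\false$ and $\bigvee$ are the usual abbreviations. We write $c\equiv c'$ if the same arrows satisfy $c$ and $c'$.

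\subsection{The shift construction}

For $p:P\to Q$, the operation $\Shift(p,-)$ commutes with $\true$, $\neg$ and $\bigwedge$, and
\[
\Shift(p,\exists(a,c)):=\bigvee\exists\bigl(u,\Shift(v,c)\bigr).
\]
The disjunction ranges over the isomorphism classes of spans $Q\leftarrow F\to A$ through which $Q\xleftarrow{p}P\xrightarrow{a}A$ factors, and $Q\xrightarrow{u}E\xleftarrow{v}A$ is the pushout of the span.

\begin{lemma}\label{lem:shift}
For every $n:Q\to X$, we have $np\vDash c$ if and only if $n\vDash\Shift(p,c)$.
\end{lemma}
\begin{proof}
We use induction, in which only the case $\exists(a,c)$ needs an argument. Given $q:A\to X$ with $qa=np$, take $F=Q\cap A$ and $E=Q\cup A$ in $\Sub(X)$. The inclusion $h:E\to X$ satisfies $hu=n$ and $hv=q$. Conversely, for any disjunct and any $h:E\to X$ with $hu=n$, the arrow $q=hv$ satisfies $qa=np$. In both cases, $q\vDash c$ if and only if $h\vDash\Shift(v,c)$, by induction.
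\end{proof}

\section{Compositional associative DPO and SqPO rewriting with conditions}\label{sec:main}

Fix one of the two semantics, together with its assumption.

\subsection{Derivations as sequences of subobjects}

\begin{definition}
A \emph{rule} is a span $r=(O\leftarrow K\to I)$. A \emph{step} $X\Rightarrow Y$ along $r$, with \emph{match} $m$ and \emph{comatch} $m^*$, is a commutative diagram
\[
\begin{tikzcd}
O\ar[d,"m^*"'] & K\ar[l]\ar[r]\ar[d] & I\ar[d,"m"]\\
Y & D\ar[l]\ar[r] & X
\end{tikzcd}
\]
whose left square is a pushout. In DPO semantics the right square must be a pushout too. In SqPO semantics $D$ must be the largest subobject of $X$ with $D\cap I\subseteq K$. A \emph{derivation} along $r_1,\dots,r_n$ is a sequence of steps $X_0\Rightarrow\dots\Rightarrow X_n$ along these rules. Isomorphisms of derivations are required to be the identity on the rules.
\end{definition}

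A DPO step is also an SqPO step: if $Z\subseteq X=I\cup D$ and $Z\cap I\subseteq K$, then $Z=(Z\cap I)\cup(Z\cap D)\subseteq D$. Hence pushout complements are unique, and in either semantics a step is determined by its match up to a unique isomorphism. (Requiring the arrows of a pushout complement to be in $\cM$ is no restriction, by the closure properties of $\cM$.)

\begin{lemma}\label{lem:place}
The objects of a derivation can be placed as subobjects of one object $U$, so that its arrows are inclusions, $D_j=X_{j-1}\cap X_j$, and the sequence of states is \emph{convex}:
\[
X_i\cap X_k\subseteq X_j\qquad\text{for } i\le j\le k.
\]
In every such placement, $X_0\cup\dots\cup X_n$ is the colimit of the derivation.
\end{lemma}
\begin{proof}
Let $U_0=X_0$, let $U_k$ be the pushout of $U_{k-1}\leftarrow D_k\to X_k$, and let $U=U_n$. Then $U_{k-1}\cap X_k=D_k\subseteq X_{k-1}$. This gives $D_k=X_{k-1}\cap X_k$, and $X_i\cap X_k\subseteq X_i\cap X_{k-1}$ for $i<k$; convexity follows by induction on $k$. Conversely, in any such placement $(X_0\cup\dots\cup X_{k-1})\cap X_k=D_k$, so the successive unions are these pushouts.
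\end{proof}

Constructions inside $X_0\cup\dots\cup X_n$ therefore do not depend on the placement. We now express the notion of a step in the lattice.

\begin{definition}
For $X,Y,W\subseteq U$, the \emph{trace} of $X,Y$ on $W$ is the rule
\[
[X,Y]_W:=(Y\cap W\leftarrow X\cap Y\cap W\to X\cap W).
\]
We say that $W$ \emph{supports} the passage from $X$ to $Y$, written $X\supp{W}Y$, if $X\cup W=Y\cup W$ in DPO semantics, and if the following hold in SqPO semantics:
\begin{enumerate}[label=(S\arabic*)]
\item $Y\subseteq X\cup W$;
\item every $Z\subseteq X$ with $Z\cap W\subseteq Y$ satisfies $Z\subseteq Y$.
\end{enumerate}
\end{definition}

The DPO relation is (S1) together with its mirror image $X\subseteq Y\cup W$. The latter implies (S2) by distributivity, so (S1) and (S2) are available in both semantics.

\begin{lemma}[Support]\label{lem:support}
\leavevmode
\begin{enumerate}
\item $X\supp{W}Y$ if and only if the inclusions of $[X,Y]_W$ into $(Y\leftarrow X\cap Y\to X)$ form a step.
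\item For $P\subseteq W$, we have $X\supp{P}Y$ if and only if $X\supp{W}Y$ and $(X\cap W)\supp{P}(Y\cap W)$.
\item If $X_0\supp{W}X_1\supp{W}X_2$ and $X_0\cap X_2\subseteq X_1$, then $X_0\supp{W}X_2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Both squares are pullbacks. The left one is a pushout if and only if $Y=(Y\cap X)\cup(Y\cap W)$, which is (S1). The right one is a pushout if and only if the mirror image of (S1) holds. The maximality required of $D=X\cap Y$ in an SqPO step is (S2).

For the other parts it suffices to treat (S1) and (S2) separately, since the mirror image of (S1) behaves like (S1).

(ii) The direction ``only if'' is immediate for both properties. Conversely, (S1) follows from $Y\subseteq X\cup(Y\cap W)\subseteq X\cup P$. For (S2), let $Z\subseteq X$ with $Z\cap P\subseteq Y$. The second hypothesis, applied to $Z\cap W$, gives $Z\cap W\subseteq Y$. The first then gives $Z\subseteq Y$.

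(iii) We have $X_2\subseteq X_1\cup W\subseteq X_0\cup W$. If $Z\subseteq X_0$ and $Z\cap W\subseteq X_2$, then $Z\cap W\subseteq X_0\cap X_2\subseteq X_1$. Hence $Z\subseteq X_1$, and then $Z\subseteq X_2$.
\end{proof}

In a placed derivation $d$, put $P_j:=I_j\cup O_j$. Since $O_j\cap X_{j-1}=K_j=I_j\cap X_j$, we have $P_j\cap X_{j-1}=I_j$ and $P_j\cap X_j=O_j$. So by Lemma~\ref{lem:support}(i), a derivation amounts to a convex sequence $X_0,\dots,X_n$ and subobjects $P_j\subseteq X_{j-1}\cup X_j$ with
\[
X_{j-1}\supp{P_j}X_j\qquad\text{and an identification}\qquad r_j=[X_{j-1},X_j]_{P_j}.
\]

\begin{definition}
The \emph{footprint} of $d$ is $W:=P_1\cup\dots\cup P_n$. The derivation is \emph{tight} if all its states lie in $W$; by (S1) this is equivalent to $X_0\subseteq W$. The \emph{restriction} $d|_W$ has the states $X_j\cap W$ and the same $P_j$. By Lemma~\ref{lem:support}(ii), it is a tight derivation along the same rules.
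\end{definition}

\subsection{The transport construction}

For a rule $r=(O\leftarrow K\to I)$, the operation $\Trans(r,-)$ turns conditions over $O$ into conditions over $I$. It commutes with $\true$, $\neg$ and $\bigwedge$. For $a:O\to O'$, set $\Trans(r,\exists(a,c)):=\false$ if $K\to O\to O'$ has no pushout complement. Otherwise let $K'$ be this complement, let $a^*:I\to I'$ be the pushout of $K\to K'$ along $K\to I$, and set
\[
\Trans(r,\exists(a,c)):=\exists\bigl(a^*,\Trans(r',c)\bigr),\qquad r':=(O'\leftarrow K'\to I').
\]

\begin{lemma}\label{lem:trans}
In every step along $r$, we have $m^*\vDash c$ if and only if $m\vDash\Trans(r,c)$.
\end{lemma}
\begin{proof}
We use induction on the condition, for all steps at once. Only the case $\exists(a,c)$ needs an argument. Place the step, and consider any $K'$ with $K\subseteq K'\subseteq D$. Since $K'\cap O=K=K'\cap I$, the unions $O'=O\cup K'$ and $I'=I\cup K'$ are pushouts over $K$. The rule $r'=(O'\leftarrow K'\to I')$ is the trace of $X,Y$ on $I\cup O\cup K'$. By Lemma~\ref{lem:support}(i,ii), its inclusions form a step $X\Rightarrow Y$. By induction, $O'\to Y$ satisfies $c$ if and only if $I'\to X$ satisfies $\Trans(r',c)$.

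It remains to see that every candidate witness, on either side, comes from such a $K'$. If $O'\to Y$ extends $m^*$ along $a$, take $K'=O'\cap D$. Then $O'=O\cup K'$ because $Y=O\cup D$; in particular the pushout complement exists. If the pushout complement $K'$ exists and $I'\to X$ extends $m$ along $a^*$, then $K'\cap I=K$ in $\Sub(X)$. So $K'\subseteq D$ by the maximality of $D$.
\end{proof}

\subsection{Sequential composition of rules with conditions}

A \emph{rule with condition} is a pair $R=(r,c)$, with $c$ a condition over the input of $r$. A step along $R$ is \emph{valid} if its match satisfies $c$, and a derivation is valid if all its steps are. Relative to $r$, we write $c\deq c'$ if $c$ and $c'$ agree on the matches of all steps along $r$. In SqPO semantics every arrow out of $I$ is a match, so $\deq$ coincides with $\equiv$.

\begin{definition}[cf.\ \cite{BK,BK20}]\label{def:comp}
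Let $R_j=(r_j,c_j)$ for $j=1,2$. An \emph{overlap} is a span $\mu=(I_2\leftarrow M\to O_1)$, taken up to isomorphism of $M$. It is \emph{composable} if there is a diagram
\begin{equation}\label{eq:comp}
\begin{tikzcd}[column sep=small]
O_2\ar[d] & K_2\ar[l]\ar[r]\ar[d] & I_2\ar[dr,"p_2"'] & M\ar[l]\ar[r] & O_1\ar[dl] & K_1\ar[l]\ar[r]\ar[d] & I_1\ar[d,"p_1"]\\
O_\mu & K_2'\ar[l]\ar[rr] && N && K_1'\ar[ll]\ar[r] & I_\mu
\end{tikzcd}
\end{equation}
in which the central square and the two right squares are pushouts, and the two left squares form a step. The \emph{composite} $R_\mu=(r_\mu,c_\mu)$ has $r_\mu=(O_\mu\leftarrow K_\mu\to I_\mu)$, where $K_\mu$ is the pullback of $K_2'\to N\leftarrow K_1'$, and
\[
c_\mu:=\Shift(p_1,c_1)\wedge\Trans\bigl(N\leftarrow K_1'\to I_\mu,\ \Shift(p_2,c_2)\bigr).
\]
The overlap is \emph{admissible} if moreover $c_\mu\deq\false$ fails, that is, if there is a valid step along $R_\mu$.
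\end{definition}

Diagram~\eqref{eq:comp} is determined by $\mu$ up to a unique isomorphism, and we fix one choice of it. It is a derivation $I_\mu\Rightarrow N\Rightarrow O_\mu$, which we call $t_\mu$. When it is placed, convexity gives $K_\mu=I_\mu\cap O_\mu$.

\begin{lemma}\label{lem:tight}
The map $\mu\mapsto t_\mu$ is a bijection from the composable overlaps to the isomorphism classes of tight derivations along $r_1,r_2$. Its inverse is given by $M=I_2\cap O_1$.
\end{lemma}
\begin{proof}
In $t_\mu$ we have $M=I_2\cap O_1$, $N=I_2\cup O_1$ and $I_\mu=I_1\cup K_1'\subseteq I_1\cup N$, so $t_\mu$ is tight. Conversely, in a tight derivation
\[
X_1=X_1\cap(P_1\cup P_2)=O_1\cup I_2,\qquad X_0=X_0\cap(P_1\cup P_2)\subseteq I_1\cup D_1,
\]
because $X_0\cap P_2\subseteq X_0\cap(X_1\cup X_2)=D_1$ by convexity. Thus $X_1$ is the pushout of the overlap $I_2\cap O_1$, and both squares of the first step are pushouts. This is diagram~\eqref{eq:comp}.
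\end{proof}

\subsection{Concurrency theorem for rules with conditions}

\begin{theorem}[Concurrency]\label{thm:conc}
Let $R_1,R_2$ be rules with conditions.
\begin{enumerate}
\item \emph{Synthesis.} A derivation $d:X_0\Rightarrow X_1\Rightarrow X_2$ along $r_1,r_2$, with footprint $W$, determines a composable overlap $\mu$ and a step $X_0\Rightarrow X_2$ along $r_\mu=[X_0,X_2]_W$, with match $X_0\cap W\subseteq X_0$.
\item \emph{Analysis.} Every pair of a composable overlap $\mu$ and a step $X_0\Rightarrow X_2$ along $r_\mu$ arises in this way. The derivation is unique up to an isomorphism that fixes $X_0$ and $X_2$.
\item \emph{Conditions.} The derivation is valid if and only if the step along $R_\mu$ is valid.
\end{enumerate}
In particular, the valid derivations from $X_0$ along $R_1,R_2$ correspond bijectively, up to isomorphism, to the pairs of an admissible overlap $\mu$ and a valid step from $X_0$ along $R_\mu$, and the resulting objects agree.
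\end{theorem}
\begin{proof}
(i) By Lemma~\ref{lem:tight}, $d|_W$ is $t_\mu$ for a unique $\mu$, and so $r_\mu=[X_0,X_2]_W$. Lemma~\ref{lem:support}(ii) gives $X_0\supp{W}X_1\supp{W}X_2$. Lemma~\ref{lem:support}(iii) then gives $X_0\supp{W}X_2$, which is the required step.

(ii) Place $t_\mu$, with states $T_0,T_1,T_2$, in its footprint $W$. Place the given step in $V=X_0\cup X_2$. Both $W$ and $V$ contain the pushout $P=T_0\cup T_2$ of the span $r_\mu$. Let $U$ be the pushout of $V\leftarrow P\to W$. Since $V\cap W=P$ and $X_0\supp{P}X_2$, we have
\[
X_0\cap W=T_0,\qquad X_2\cap W=T_2,\qquad X_0\supp{W}X_2,\qquad U=X_0\cup W.
\]
The last equation lets us split any $Z\subseteq U$ as $(Z\cap X_0)\cup(Z\cap W)$. Applying (S2) to the first part shows that
\begin{equation}\label{eq:max}
X_0\supp{W}Y\ \text{ and }\ Z\cap W\subseteq Y\quad\Longrightarrow\quad Z\subseteq Y\qquad(Y,Z\subseteq U).
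\end{equation}

\emph{Uniqueness.} Suppose that $d$ yields the given pair, and place it. Then $X_1\subseteq X_0\cup W$ and $(X_0\cup X_2)\cap W=P$, so the colimit of $d$ is the pushout $U$. By~\eqref{eq:max} with $Y=X_1$, the state $X_1$ is the largest subobject of $U$ with $X_1\cap W\subseteq T_1$. This determines $d$.

\emph{Existence.} It suffices to find $X_1\subseteq U$ with
\[
X_1\cap W=T_1,\qquad X_0\cap X_2\subseteq X_1,\qquad X_0\supp{W}X_1\supp{W}X_2.
\]
Indeed, Lemma~\ref{lem:support}(ii) then gives $X_{j-1}\supp{P_j}X_j$, so we obtain a derivation with restriction $t_\mu$ whose synthesis is the given step. Note that $X_0\cap X_2\cap W=T_0\cap T_2\subseteq T_1$.

In DPO semantics take $X_1=T_1\cup(X_0\cap X_2)$. Then $X_1\cap W=T_1$ and $X_1\cup W=(X_0\cup W)\cap(X_2\cup W)=U$, so all three unions $X_j\cup W$ are equal.

In SqPO semantics take the largest $X_1\subseteq U$ with $X_1\cap W\subseteq T_1$. It contains $T_1$ and $X_0\cap X_2$. For $X_0\supp{W}X_1$, property (S1) holds because $U=X_0\cup W$, and (S2) holds by maximality. For $X_1\supp{W}X_2$, property (S1) holds because $X_2\subseteq(X_0\cap X_2)\cup W$, and (S2) follows from~\eqref{eq:max} with $Y=X_2$.

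(iii) Let $m:I_\mu\to X_0$ and $n:N\to X_1$ be the inclusions, so that the matches of $d$ are $mp_1$ and $np_2$. Since $X_0\supp{W}X_1$, the arrows $m$ and $n$ are the match and comatch of a step along $[X_0,X_1]_W=(N\leftarrow K_1'\to I_\mu)$. By Lemmas~\ref{lem:shift} and~\ref{lem:trans}, $m\vDash c_\mu$ if and only if $mp_1\vDash c_1$ and $np_2\vDash c_2$.
\end{proof}

\subsection{Associativity of the composition of rules with conditions}

Let $R_1,R_2,R_3$ be rules with conditions. Let $M_A$ be the set of pairs $\alpha=(\mu_{21},\mu_{3(21)})$, where $\mu_{21}$ is an admissible overlap for $R_1$ followed by $R_2$, and $\mu_{3(21)}$ is one for $R_{\mu_{21}}$ followed by $R_3$. Define the set $M_B$ of pairs $\beta=(\mu_{32},\mu_{(32)1})$ in the same way for the other bracketing. Write $R_\alpha=(r_\alpha,c_\alpha)$ and $R_\beta=(r_\beta,c_\beta)$ for the triple composites.

\begin{theorem}[Associativity]\label{thm:assoc}
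There is a bijection $M_A\cong M_B$ such that corresponding pairs $\alpha,\beta$ have isomorphic rules $r_\alpha\cong r_\beta$ and, under this isomorphism, $c_\alpha\deq c_\beta$. In SqPO semantics, $c_\alpha\equiv c_\beta$.
\end{theorem}
\begin{proof}
Define $M_A^\circ\supseteq M_A$ and $M_B^\circ\supseteq M_B$ using composable overlaps in place of admissible ones. Let $d$ be a derivation along $r_1,r_2,r_3$, with footprint $W$. Applying synthesis to the first two steps, and then to the result, gives a pair $\alpha(d)\in M_A^\circ$ and a step $X_0\Rightarrow X_3$ along $r_{\alpha(d)}$. By Theorem~\ref{thm:conc}, used twice, this is a bijection between isomorphism classes of derivations and isomorphism classes of such pairs with a step. Moreover $d$ is valid if and only if the step is. Starting with the last two steps gives $\beta(d)\in M_B^\circ$, with the same properties.

\emph{Both bracketings give the same step.} Synthesis of steps $k$ and $k+1$ removes the state $X_k$. It replaces $Q=P_k\cup P_{k+1}$ in the footprint by $Q'=Q\cap(X_{k-1}\cup X_{k+1})$. Now $Q\subseteq X_{k-1}\cup X_k\cup X_{k+1}$, and for $j\neq k$ convexity gives $X_k\cap X_j\subseteq X_{k-1}\cup X_{k+1}$. Hence $Q\cap X_j=Q'\cap X_j$, so the intersections of the footprint with the remaining states do not change. The second synthesis therefore gives
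\begin{equation}\label{eq:main}
r_{\alpha(d)}=[X_0,X_3]_W=r_{\beta(d)},
\end{equation}
and in both cases the match is the inclusion $X_0\cap W\subseteq X_0$.

\emph{The bijection.} This match is invertible if and only if $d$ is tight. Up to isomorphism, every rule has exactly one step with invertible match, namely the one whose vertical arrows are identities. So $d\mapsto\alpha(d)$ and $d\mapsto\beta(d)$ restrict to bijections
\[
M_A^\circ\ \cong\ \{\text{tight derivations along }r_1,r_2,r_3\}/{\cong}\ \ \cong\ M_B^\circ.
\]
For corresponding $\alpha$ and $\beta$, we identify $r_\alpha$ with $r_\beta$ by applying~\eqref{eq:main} to their tight derivation.

\emph{The conditions.} Take any step along $r_\alpha$, with match $m$, and let $d$ be the corresponding derivation. All overlaps and composite rules extracted from $d$ are built from the subobjects $P_j$ and $X_j\cap W$, which $d$ shares with $d|_W$. Hence $d|_W$ is the tight derivation of $\alpha$, we have $\beta(d)=\beta$, and $d$ induces the same identification $r_\alpha=r_\beta$. Therefore
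\[
m\vDash c_\alpha\iff d\text{ is valid}\iff m\vDash c_\beta .
\]

\emph{Admissibility.} If there is a valid step along $R_\alpha$, its analysis contains a valid step along $R_{\mu_{21}}$. So $\alpha\in M_A$ if and only if there is a valid step along $R_\alpha$. Likewise, $\beta\in M_B$ if and only if there is a valid step along $R_\beta$. Since $c_\alpha\deq c_\beta$, the bijection restricts to $M_A\cong M_B$.
\end{proof}

\section{Admissibility in the DPO-type setting}\label{sec:adm}

Definition~\ref{def:comp} follows~\cite{BK20} in discarding a composite when $c_\mu\deq\false$. In~\cite{BK} it is discarded only when $c_\mu\equiv\false$. The two conventions agree in SqPO semantics. In DPO semantics the second may retain composites that can never be applied. Under the finiteness hypothesis that~\cite{BK} makes in constructing $\Shift$, our theorems cover this convention too.

\begin{corollary}\label{cor:literal}
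Suppose that every object has finitely many subobjects, or more generally that Assumption~\ref{as:SqPO} holds. Then the DPO versions of Theorems~\ref{thm:conc} and~\ref{thm:assoc} remain true if a composable overlap is called admissible whenever $c_\mu\not\equiv\false$. Moreover, $c_\alpha\equiv c_\beta$.
\end{corollary}
\begin{proof}
In a finite distributive lattice, the union of all $Z$ with $Z\cap I\subseteq K$ is the largest such element. So finiteness implies Assumption~\ref{as:SqPO}. Theorem~\ref{thm:conc} is unaffected, since the additional overlaps have no valid steps.

Every DPO step is an SqPO step. Hence a DPO-composable overlap is SqPO-composable, with the same diagram~\eqref{eq:comp} and the same $R_\mu$. It is admissible in the new sense exactly when it is SqPO-admissible. The DPO bijection $M_A^\circ\cong M_B^\circ$ is a restriction of the SqPO bijection, as both pass through the same tight derivations. By Theorem~\ref{thm:assoc} for SqPO semantics, it respects SqPO-admissibility and satisfies $c_\alpha\equiv c_\beta$.
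\end{proof}

\begin{remark}
With this convention, the hypothesis of Corollary~\ref{cor:literal} cannot simply be dropped. Let $\bfC$ be the category of compact metrizable spaces, with $\cM$ the injections. Pullbacks and pushouts along $\cM$ are computed as in $\mathbf{Set}$, and continuous bijections are invertible. So $\bfC$ inherits Assumption~\ref{as:DPO} from $\mathbf{Set}$. It is also balanced and has epi-$\cM$-factorizations and a strict initial object.

Let $\mathbf{n}$ be the discrete space with $n$ points, and let $S=\{0\}\cup\{1/k\mid k\ge1\}$. Every infinite object contains a copy of $S$, so
\[
c:=\textstyle\bigwedge_n\exists(\varnothing\to\mathbf{n},\true)\wedge\neg\exists(\varnothing\to S,\true)\ \equiv\ \false .
\]
Take $R_1=(\varnothing\leftarrow\varnothing\to\mathbf{1},\true)$, and let $R_2$ and $R_3$ be the empty rule with conditions $c$ and $\true$, respectively. Then $c_{\mu_{32}}\equiv\false$, so $M_B$ is empty. But $c_{\mu_{21}}$ says that the complement of the matched point is infinite and contains no copy of $S$, which is true of $0\in S$. Since $c_\alpha\equiv c_{\mu_{21}}$, the set $M_A$ is not empty. With the convention of Definition~\ref{def:comp}, both sets are empty.
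\end{remark}

\section{Conclusion and outlook}

Inside the subobject lattice of a derivation, composing rules amounts to taking the union of their occurrences and intersecting it with the first and last states. The three properties of support in Lemma~\ref{lem:support} give the concurrency theorem, and associativity follows because the result~\eqref{eq:main} does not mention a bracketing. Conditions enter only through their meaning, so no composition or interchange law for $\Shift$ and $\Trans$ is needed.

The method depends on linearity: when rules clone or merge, the states need no longer embed in one object compatibly with the derivation. We do not know whether the non-linear theorems of~\cite{BHK} have a similarly elementary proof.

\end{document}
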